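\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Transparent relaying: chaotic circuits synchronized through a circuit that oscillates as if isolated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two chaotic circuits can be synchronized through a third, identical one whose output is exactly that of an isolated circuit. The coupling is linear, bidirectional, instantaneous and mirror symmetric. A linear change of variables, valid on the whole phase space, splits the chain into a directly coupled pair and a free circuit. We determine which direct couplings can be relayed in this way, and show that some of them synchronize the outer circuits from every initial condition at any prescribed exponential rate. Stationary states then exist in which the relay output has zero mutual information with the outer outputs at all lags. The result holds for every irreducible circuit of order three or more with one Lipschitz nonlinear element, and for any number of outer and relay circuits. At least two signals must travel in each direction. For Chua's circuit we give closed-form couplings that use exactly two.
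\end{abstract}

\maketitle

\noindent
{\bf When two oscillators synchronize through a mediator, the mediator often fails to join them. Its motion is nevertheless changed by the coupling, and it is frequently locked to theirs in some less visible way. How little can a mediator be affected by the task it performs? We show that its output need not be affected at all. With suitable linear links, the central circuit of a chain produces the waveform of a disconnected circuit, while the outer circuits behave as though they were wired to each other. This is an exact property of the equations, and it includes the transients.}

\section{Introduction}

Synchronization of the ends of a three-element chain was first found in lasers \cite{winful,terry,fischer}. Gomes Da Silva {\em et al.} \cite{source} observed it in three matched Chua's circuits. In their experiment the relay appeared unsynchronized at low and moderate coupling, where the outer circuits did not reach lasting identical synchronization. At high coupling the outer circuits synchronized identically, apart from windows of desynchronization, but the relay voltages then became proportional to theirs. The two desirable features, permanent identical synchronization and an unrelated relay, were not obtained together.

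Later work has explained the role of symmetry \cite{pecora}, of the common drive supplied by the relay \cite{landsman}, and of parameter mismatch \cite{banerjee,bergner}; see Ref.~\cite{review} for a recent survey. Rigorous stability conditions are known for partial synchronization \cite{belykh,pogromsky} and for mediated phase oscillators \cite{qin}. These conditions do not determine the statistical relation between a chaotic relay and the units that it synchronizes.

That relation has been studied numerically and experimentally. Guti\'errez {\em et al.} \cite{gutierrez} found that relay synchronization sets in together with generalized synchronization of the relay. Soriano {\em et al.} \cite{soriano} showed that synchronization is compatible with negligible correlation and mutual information. Closest to our work, Zhang, Motter and Nishikawa \cite{zhang} found bidirectional networks in which two nodes synchronize through a group of incoherent mediators. Their evidence consists of computed transverse Lyapunov exponents, which concern local stability, and of small computed values of the pairwise mutual information.

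Here we obtain an exact and global form of this phenomenon, already in a chain of three identical circuits. We show that:
a) The chain can be made linearly equivalent to a directly coupled pair plus an isolated circuit. Apart from degenerate cases, one scalar condition decides which direct couplings can be reproduced.
b) For a suitable strong coupling the outer circuits synchronize from all initial conditions. Their common output and the relay output follow two solutions of the isolated circuit, which can be chosen independently.
c) This is impossible with one signal per direction, as in the wiring of Ref.~\cite{source}, and possible for the same circuits with two.

Our tools come from linear systems theory \cite{kailath}. The aim resembles that of noninteracting control \cite{wonham}, and it is known that the input--output behavior of a linear network does not determine its wiring \cite{goncalves}. What has to be shown here is that decoupling is compatible with identical units, static diffusive links, the absence of any link between the outer units, and global synchronization.

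\section{The setup}

Each isolated circuit obeys
\begin{equation}\label{eq:free}
\dot w=f(w)=Aw+b\,\varphi(cw),\qquad w\in\mathbb R^n ,
\end{equation}
where $b$ is a column, $c$ is a row, and $\varphi$ has Lipschitz constant $\ell$. We call $cw$ the {\em output}, and a solution of Eq.~(\ref{eq:free}) a {\em free solution}. We take $n\ge3$, as chaos requires. For Chua's circuit the output is the diode voltage $V_1$ (see Appendix~\ref{app:chua}).

The linear part has the transfer function
\[
G(s)=c(s-A)^{-1}b=\frac{q(s)}{p(s)},\quad p(s)=\det(s-A).
\]
We assume that $(A,b,c)$ is irreducible, or {\em minimal}, meaning that $p$ and $q$ are coprime. We use two standard facts \cite{kailath}. First, for a minimal triple the maps
\begin{equation}\label{eq:poly}
e\mapsto c\adj(s-A)\,e,\qquad k\mapsto k\adj(s-A)\,b
\end{equation}
are linear bijections from columns and from rows onto the polynomials of degree less than $n$. The coefficients of $s^{n-1}$ are $ce$ and $kb$. Second, if two minimal triples $(A_1,b,c)$ and $(A_2,b,c)$ have the same transfer function, then $A_2=UA_1U^{-1}$ for some $U$ with $Ub=b$ and $cU=c$.

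The array has $N\ge2$ outer circuits $a_i$ and $M\ge1$ relays $r_j$:
\begin{equation}\label{eq:array}
\begin{aligned}
\dot a_i&=f(a_i)+H(\bar r-a_i),\\
\dot r_j&=f(r_j)+K(\bar a-\bar r).
\end{aligned}
\end{equation}
Bars denote averages over a group, and $H$ and $K$ are constant matrices. No outer circuit is connected to another. The case $N=2$, $M=1$ is the chain A--B--C, with an adder at the input of B. For $M>1$ the relays are also coupled to each other, as are the mediators in Ref.~\cite{zhang}.

We compare the array with a reference system in which the outer circuits are coupled directly, by a matrix $\Gamma$, and the relays are disconnected:
\begin{equation}\label{eq:direct}
\dot u_i=f(u_i)+\Gamma(\bar u-u_i),\qquad \dot v_j=f(v_j).
\end{equation}
We write $G_\Gamma(s)=c(s-A+\Gamma)^{-1}b$.

We say that the array is {\em transparent}, and that it {\em relays} $\Gamma$, if an invertible linear change of variables takes Eq.~(\ref{eq:direct}) into Eq.~(\ref{eq:array}) and preserves every output:
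\begin{equation}\label{eq:outputs}
ca_i=cu_i,\qquad cr_j=cv_j .
\end{equation}
We require the equivalence to persist when the $N+M$ terms $\varphi(\cdot)$ are replaced by arbitrary {\em input} signals, the same in corresponding circuits. It therefore also covers unequal diodes, and currents injected at the diode nodes.

\section{The relay as a direct link}

Our main result identifies the couplings that can be relayed.

\begin{theorem}\label{th:main}
If the array relays $\Gamma$, then $c\Gamma b=0$. Conversely, suppose that either

(i) $c\Gamma b=0$ and $(A-\Gamma,b,c)$ is minimal, or

(ii) $\Gamma=ek$ for a row $k$ and a column $e$ with $ce=0$.

\noindent
Then for every $\epsilon>0$ there are matrices $H$ and $K$, independent of $N$, $M$ and $\varphi$, such that the array relays $\Gamma$, $H$ has rank at most two, and
\begin{equation}\label{eq:close}
|r_j-v_j|\le\epsilon\,|\bar v-\bar u| .
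\end{equation}
\end{theorem}

Thus the output of a relay is exactly free. Since Eq.~(\ref{eq:direct}) does not involve $\epsilon$, its remaining variables can be kept arbitrarily close to free, for all time, on bounded motions. Minimality in (i) fails only on a proper algebraic subset of the matrices with $c\Gamma b=0$, because it holds at $\Gamma=0$.

\medskip
\pf Apply an input to outer circuit 2 alone, and consider the transfer function to the output of outer circuit 1. Separating the mean from the deviations in Eq.~(\ref{eq:direct}) gives
\begin{equation}\label{eq:cross}
\frac{G-G_\Gamma}{N}=\frac{c\Gamma b}{Ns^2}+O(s^{-3}).
\end{equation}
In Eq.~(\ref{eq:array}) the signal passes through three circuits, so this function is $O(s^{-3})$. Hence $c\Gamma b=0$. We prove the converse in four steps.

{\em Step 1: a family of transparent arrays.} Let $P$ and $Q$ be matrices such that
\begin{equation}\label{eq:PQ}
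Pb=Qb=0,\qquad cP=cQ=0,
\end{equation}
and such that $T=I+P-Q$ is invertible. Set
\begin{equation}\label{eq:HK}
H=(QA-AQ)T^{-1},\quad K=(AP-PA)T^{-1}.
\end{equation}
Take a solution of Eq.~(\ref{eq:direct}) with $\Gamma=H$, and define
\begin{equation}\label{eq:change}
a_i=u_i+Q\delta,\quad r_j=v_j+P\delta,\quad \delta=\bar v-\bar u .
\end{equation}
Then $\bar r-\bar a=T\delta$, so the change of variables is invertible. It preserves the outputs by Eq.~(\ref{eq:PQ}). Whatever the inputs are, $\dot\delta-A\delta$ is a multiple of $b$, so $Q\dot\delta=QA\delta$ and $P\dot\delta=PA\delta$. Therefore
\begin{align*}
\dot a_i&=f(a_i)+H(\bar a-a_i)+(QA-AQ)\delta\\
&=f(a_i)+H(\bar r-a_i),\\
\dot r_j&=f(r_j)+(PA-AP)\delta=f(r_j)+K(\bar a-\bar r).
\end{align*}
This array thus relays $H$.

{\em Step 2: equivalent direct couplings.} Suppose that
\begin{equation}\label{eq:U}
A-H=U(A-\Gamma)U^{-1},\quad Ub=b,\quad cU=c .
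\end{equation}
In Eq.~(\ref{eq:direct}) the mean $\bar u$ has linear part $A$, the deviations $u_i-\bar u$ have linear part $A-\Gamma$, and all inputs act along $b$. The map $u_i\mapsto\bar u+U(u_i-\bar u)$ therefore turns the coupling $\Gamma$ into the coupling $H$. It preserves the outputs and $\bar u$. Hence the array of Step 1 also relays $\Gamma$. It remains to satisfy Eqs.~(\ref{eq:PQ}), (\ref{eq:HK}) and (\ref{eq:U}) with $\|P\|\le\epsilon$.

{\em Step 3: case (ii).} Choose a real $s_0$ with $q(s_0)\ne0$. Let $\nu$ be the row that corresponds to $(s-s_0)^{n-2}$ under Eq.~(\ref{eq:poly}). Then $\nu b=0$. Since $A\adj(s-A)=s\adj(s-A)-p(s)I$, the row $\nu A$ corresponds to $s(s-s_0)^{n-2}$, and $\nu Ab=1$. Both polynomials vanish at $s_0$ because $n\ge3$, whereas $c$ corresponds to $q$. So $c$, $\nu$ and $\nu A$ are independent.

Complete them to a basis by a block $B$ of $n-3$ rows. Subtracting multiples of $\nu A$, we may assume $Bb=0$. For large $\tau$ put $\chi=1+kb/\tau$ and
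\[
S=\begin{pmatrix}c\\ \nu\\ \nu A+k/\tau\\ B\end{pmatrix}^{-1}
\begin{pmatrix}c\\ \chi\nu\\ \chi\nu A\\ B\end{pmatrix}.
\]
The two stacked matrices have the same invertible limit as $\tau\to\infty$, so $S\to I$. They also agree on $b$. Thus $Sb=b$, $cS=c$, and
\begin{equation}\label{eq:S}
\nu S=\chi\nu,\qquad (\nu A+k/\tau)S=\chi\nu A .
\end{equation}
Fix $\tau$ so large that $S$ is invertible, $\|S-I\|\le\epsilon$ and $1+\tau\nu e\neq0$. With $\theta=\tau/(1+\tau\nu e)$, define
\[
P=S-I,\qquad Q=\chi\theta\,e\nu,\qquad U=I-\theta\,e\nu .
\]
Equation~(\ref{eq:PQ}) holds, and $Ub=b$, $cU=c$. Moreover $\det U=1-\theta\nu e=\theta/\tau\ne0$, so $T=S-Q=US$ is invertible. Equations~(\ref{eq:HK}) and (\ref{eq:S}) give
\begin{align*}
(A-H)T&=AS-QA\\
&=[A-\theta e(\nu A+k/\tau)]S=U(A-ek)S .
\end{align*}
This is Eq.~(\ref{eq:U}). As $Q$ has rank at most one, $H$ has rank at most two.

{\em Step 4: case (i).} Write $G_\Gamma=\tilde q/\tilde p$, with $\tilde p$ monic of degree $n$. By Eq.~(\ref{eq:cross}), the polynomial $D=q\tilde p-\tilde qp$ has degree at most $2n-3$. It has a real factorization
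\[
D=EF,\qquad \deg E\le n-2,\quad \deg F\le n-1 .
\]
Indeed, if $\deg D\le n-2$ we take $F=1$. If $\deg D=2n-3$, then $D$ has a real root and hence real divisors of every lower degree, and we take $\deg E=n-2$. Otherwise we take a real divisor $E$ whose degree is the even one of $n-3$ and $n-2$.

Let the column $e$ and the row $k$ correspond to $E$ and $F$ under Eq.~(\ref{eq:poly}). Then $ce=0$. Write $G_{ek}=\hat q/\hat p$, where
\[
\hat p=\det(s-A+ek)=p\,[1+k(s-A)^{-1}e].
\]
The formula for the inverse of a rank-one perturbation yields
\[
G-G_{ek}=\frac{c(s-A)^{-1}e\;k(s-A)^{-1}b}{1+k(s-A)^{-1}e}=\frac{EF}{p\hat p}.
\]
Hence $q\hat p-\hat qp=D$, and so $q(\tilde p-\hat p)=(\tilde q-\hat q)p$. Since $p$ and $q$ are coprime and $\deg(\tilde p-\hat p)<n$, we get $\hat p=\tilde p$ and $\hat q=\tilde q$. The triples $(A-\Gamma,b,c)$ and $(A-ek,b,c)$ are thus minimal with the same transfer function. Composing the similarity between them with that of Step 3 gives Eq.~(\ref{eq:U}). \eop

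Equation~(\ref{eq:change}) shows the mechanism. The information exchanged by the outer circuits crosses the relay as the displacement $P\delta$. Its nonlinear element does not sense this displacement, because $cP=0$, and the links cancel its effect on the linear elements.

For Chua's circuit, the condition $c\Gamma b=0$ excludes only a term from $V_1$ to $V_1$. A resistor between the $V_2$ nodes, for instance, is covered by (ii). Every regime of two circuits joined by such a resistor therefore occurs, with the same outputs, across a transparent relay.

\section{The strong coupling regime}

We now select a coupling that always synchronizes. By minimality the rows $c,cA,\dots,cA^{n-1}$ are independent. Let $e$ satisfy $cA^je=0$ for $j\le n-2$ and $cA^{n-1}e=1$, and put
\begin{equation}\label{eq:gain}
\Gamma_\sigma=e\,c(A+\sigma I)^n .
\end{equation}
The number $\sigma$ measures the coupling strength. This coupling satisfies (ii), so Theorem~\ref{th:main} provides an array that relays it.

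Let $Z$ be the companion matrix of $(s+1)^n$, with ones above the diagonal. Let $\Pi>0$ solve $Z^T\Pi+\Pi Z=-I$, and set $b_*=(cb,cAb,\dots,cA^{n-1}b)^T$.

\begin{theorem}\label{th:sync}
Let $\lambda>0$ and
\[
\sigma\ge\max\{1,\;2\|\Pi\|(\lambda+\ell|b_*|)\}.
\]
In the array that relays $\Gamma_\sigma$, the following hold for every initial condition.

(a) $|a_i(t)-a_j(t)|\le Ce^{-\lambda t}|a_i(0)-a_j(0)|$, with $C$ independent of $N$, $M$ and the initial condition.

(b) Each relay output equals the output of a free solution at all times. These $M$ free solutions can be changed arbitrarily, through the initial condition, without changing any outer output.

(c) If $\lambda$ exceeds the Lipschitz constant $\Lambda$ of $f$, there is a free solution $u_*$ with $ca_i(t)-cu_*(t)=O(e^{-\lambda t})$. Every free solution occurs as $u_*$.
\end{theorem}

\pf We use the usual high-gain scaling \cite{tsinias}. For two outer circuits, say 1 and 2, put
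\[
\xi_j=\sigma^{-j}cA^j(u_1-u_2),\qquad 0\le j<n .
\]
Expanding the power in Eq.~(\ref{eq:gain}) gives
\[
\dot\xi=\sigma Z\xi+b_\sigma[\varphi(cu_1)-\varphi(cu_2)],
\]
where $b_\sigma$ has components $\sigma^{-j}cA^jb$. We have $|b_\sigma|\le|b_*|$, and the bracket is at most $\ell|\xi_0|$ in modulus. So $V=\xi^T\Pi\xi$ satisfies
\begin{equation}\label{eq:V}
\dot V\le-(\sigma-2\ell\|\Pi\||b_*|)\,|\xi|^2\le-2\lambda V .
\end{equation}
Since $a_1-a_2=U(u_1-u_2)$, this proves (a). Part (b) follows from Eqs.~(\ref{eq:direct}) and (\ref{eq:outputs}).

For (c), the decay just proved gives $\dot{\bar u}=f(\bar u)+O(e^{-\lambda t})$. For each integer $j\ge0$, let $w_j$ be the free solution with $w_j(j)=\bar u(j)$. Gronwall's inequality gives $|\bar u-w_j|\le C'e^{-\lambda j}$ on $[j,j+1]$, and then
\[
|w_{j+1}(t)-w_j(t)|\le C'e^{-\lambda j}e^{\Lambda(j+1-t)},\quad t\le j+1 .
\]
Summing over $j\ge\lfloor t\rfloor$ shows that $w_j$ converges to a free solution $u_*$ with $\bar u-u_*=O(e^{-\lambda t})$. Any $u_*$ is obtained by taking all $u_i(0)=u_*(0)$. \eop

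Whatever chaos the isolated circuit has thus appears unaltered, once in the synchronized group and once in each relay. Part (b) rules out any fixed relation between their outputs, whether instantaneous or involving their whole histories.

There are also no windows of desynchronization. The relays drop out of the equation for $a_i-a_j$, and $V$ is a strict quadratic Lyapunov function for that equation. Additive disturbances bounded by $d$ therefore leave, after a transient, an error of at most a constant times $d$ at all times. Exponential synchronization likewise survives small changes of $H$ and arbitrary changes of $K$.

The statistical consequences are as follows. By a {\em record} we mean an output signal over all times.

\begin{corollary}\label{co:ind}
(a) If the vectors $(u_1(0),\dots,u_N(0))$, $v_1(0),\dots,v_M(0)$ are independent, then the joint record of the outer circuits and the $M$ relay records are mutually independent. In particular, each invariant probability measure of the isolated circuit gives a stationary synchronized state with zero mutual information between these records.

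(b) Suppose that the isolated circuit is mixing on a set $\mathcal B$, in the sense that every probability density on $\mathcal B$ converges weakly under the flow to one measure $\mu$. Start the array from any density for which all $v_j(0)$ lie in $\mathcal B$. Then the law of $(v_1(t),\dots,v_M(t))$, conditioned on the entire outer record, almost surely tends weakly to the product $\mu^{\otimes M}$.
\end{corollary}

\pf The outer record is a function of the $u_i(0)$, and the record of relay $j$ is a function of $v_j(0)$. For the stationary state, take $u_1(0)=\dots=u_N(0)$ and draw this vector and the $v_j(0)$ independently from the invariant measure. This proves (a).

For (b), condition first on the $u_i(0)$. Almost surely the $v_j(0)$ have a joint conditional density on $\mathcal B^M$. It can be approximated in $L^1$ by convex combinations of product densities, each of which tends to $\mu^{\otimes M}$. The flow does not increase total variation distance, so the conditional law has the same limit. Dominated convergence then allows us to condition on the outer record alone. \eop

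\section{The limits of transparency}

The ranks of $H$ and $K$ count the scalar signals that must be sent in each direction. To bound them we allow any linear self-terms, diffusive or not:
\begin{equation}\label{eq:general}
\begin{aligned}
\dot a_i&=A_1a_i+b\varphi(ca_i)+Hr,\\
\dot r&=A_2r+b\varphi(cr)+K\bar a .
\end{aligned}
\end{equation}
By Eq.~(\ref{eq:cross}), one outer circuit responds to the input of another exactly when $G_\Gamma\ne G$.

\begin{theorem}\label{th:limits}
(a) If Eq.~(\ref{eq:general}) is transparent, neither $H$ nor $K$ has rank one. If also $G_\Gamma\neq G$, both have rank at least two.

(b) Suppose that a chain of $J$ circuits with constant linear nearest-neighbor coupling is equivalent, in the same sense, to Eq.~(\ref{eq:direct}), with its two ends as the outer circuits. If $G_\Gamma\ne G$, then $J\le2n$.
\end{theorem}

\pf (a) Give all outer circuits the same input. By transparency, the transfer matrix from this input and the relay input to $(c\bar a,cr)$ is $G$ times the identity. Suppose that $H=ek$ with $e\ne0$ and $k\neq0$, and excite the relay alone. In Laplace transforms,
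\[
0=c\bar a=[c(s-A_1)^{-1}e]\,[kr],
\]
so one of the two factors vanishes identically.

If the first vanishes, the transfer function from the outer input to $c\bar a$ is $c(s-A_1)^{-1}b$. It equals $G$, so $(A_1,b,c)$ is minimal. Equation~(\ref{eq:poly}), applied to this triple, forces $e=0$.

If the second vanishes, then $\bar a=0$, and the relay responds through $(s-A_2)^{-1}b$. Hence $c(s-A_2)^{-1}b=G$ and $k(s-A_2)^{-1}b=0$. Minimality now forces $k=0$.

Both cases are contradictory. Exchanging $\bar a$ and $r$ gives the claim for $K$. Finally, if $H=0$ or $K=0$, no signal passes between outer circuits, so $G_\Gamma=G$.

(b) The transfer function from end to end is $O(s^{-J})$. It equals $(G-G_\Gamma)/2$, a nonzero rational function whose denominator has degree at most $2n$. \eop

In Ref.~\cite{source} the relay sends only $V_2$ and the outer circuits send only $V_1$. By (a), no values of the coupling resistances make that connected array transparent. Appendix~\ref{app:coup} attains rank two in both directions for the same circuits, so the bound is sharp. Nor can $\epsilon$ be set to zero in Eq.~(\ref{eq:close}) when $G_\Gamma\neq G$, since $r_j=v_j$ would require $K=0$.

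Part (b) limits the number of consecutive free relays. Arbitrary distances can still be covered if synchronized circuits are placed between them.

\begin{corollary}
Take $m\ge2$ chains A$_j$--B$_j$--C$_j$ of Chua's circuits, each relaying $\Gamma_\sigma$. Join the $V_1$ nodes of C$_j$ and A$_{j+1}$ by a resistor, which adds to each of the two an input $\kappa$ times the output of the other minus its own. For $\kappa$ large enough, and then $\sigma$ large enough, the outputs of all A$_j$ and C$_j$ synchronize exponentially from every initial condition. The $m$ relay outputs are free and can be chosen independently of them and of each other.
\end{corollary}

\pf The added terms are inputs that depend only on outer outputs, so Theorem~\ref{th:main} applies to each triple. This gives the last statement.

Let $\bar u_j$ be the mean of pair $j$. Let $\xi$ collect the scaled differences of all pairs, and let $V$ be the sum of their Lyapunov functions. Then
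\[
\dot{\bar u}_j=f(\bar u_j)+\frac\kappa2\,b\sum_{|i-j|=1}c(\bar u_i-\bar u_j)+O(|\xi|).
\]
Write $\bar u_i-\bar u_j=(d_x,d_y,d_z)$ and, in the notation of Appendix~\ref{app:chua}, set
\[
W=\tfrac12\sum_{i<j}\left(d_x^2/\alpha+d_y^2+d_z^2/\beta\right).
\]
The first two terms in $\dot{\bar u}_j$ contribute to $\dot W$ at most
\[
\sum_{i<j}\Big[\frac{2\ell-\kappa\lambda_2}{2\alpha}\,d_x^2+2d_xd_y-d_y^2-\frac\gamma\beta\,d_z^2\Big],
\]
where $\lambda_2>0$ is the second Laplacian eigenvalue of the path with $m$ vertices. Fix $\kappa$ so that this form is negative definite. The resistors add an input $O(|\xi|+\sqrt W)$ to each difference equation. Hence
\begin{align*}
\dot W&\le-c_0W+C|\xi|\sqrt W,\\
\dot V&\le-(\sigma-C)|\xi|^2+C|\xi|\sqrt W,
\end{align*}
with $c_0>0$ and $C$ independent of $\sigma\ge1$. For $\sigma>C+C^2/c_0$, the sum $V+W$ decays exponentially. \eop

\section{Conclusions}

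We have shown that a chaotic circuit can act as an exact link between copies of itself while producing the output of an isolated circuit. Among nondegenerate direct couplings, those that can be relayed are precisely the ones with $c\Gamma b=0$. They include couplings that give identical synchronization from all initial conditions, at any rate, with no desynchronization windows. The weak statistical dependence on the mediators found in earlier numerical work can be replaced by exact independence of the outputs, and two signals per direction are necessary and, for Chua's circuit, sufficient.

These are analytical results for ideal components. The links are active and must be designed for the circuit. Exact transparency requires matched linear parts, although synchronization itself is robust. Independence refers to the outputs, since the other relay variables must carry a trace of the outer motion, however small. Finally, we have not proved that the isolated circuit is chaotic or mixing. The array inherits its behavior, and only Corollary~\ref{co:ind}(b) assumes mixing.

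\appendix

\section{Equations of Chua's circuit}\label{app:chua}

Let $w=(x,y,z)^T$ be $(V_1,V_2,R_{\rm exc}I_L)^T$ in a fixed voltage unit, and measure time in units of $R_{\rm exc}C_2$. The circuit equations \cite{kennedy,source} take the form (\ref{eq:free}) with
\[
A=\begin{pmatrix}0&\alpha&0\\1&-1&1\\0&-\beta&-\gamma\end{pmatrix},\qquad b^T=c=(1,0,0),
\]
and $\varphi=-\alpha h$. Here $\alpha=C_2/C_1$, $\beta=R_{\rm exc}^2C_2/L$ and $\gamma=R_{\rm exc}R_LC_2/L$. The slope of $h$ is one plus $R_{\rm exc}$ times the differential conductance of the diode. The triple is minimal because $A$ is tridiagonal with nonzero off-diagonal entries.

The components of Ref.~\cite{source} give $\alpha\approx10.18$, $\beta\approx15.29$ and $\gamma\approx0.203$. In the standard two-amplifier diode \cite{kennedy}, the inner, outer and saturated segments have conductances $-1/R_3-1/R_4$, $1/R_2-1/R_3$ and $1/R_1+1/R_2$. With the resistances of Ref.~\cite{source}, the slopes of $\alpha h$ are about $-3.25$, $2.92$ and $91.4$. All its difference quotients therefore lie in $[-4,96]$.

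\section{Explicit coupling matrices}\label{app:coup}

Let $\Gamma=e_zk$, where $e_z=(0,0,1)^T$ and $k=(k_1,k_2,k_3)$ has positive entries. For large $\sigma$ this includes Eq.~(\ref{eq:gain}), for which
\begin{gather*}
k_1=\sigma^3/\alpha+3\sigma-1,\qquad k_3=3\sigma-1-\gamma,\\
k_2=3\sigma^2-3\sigma+\alpha+1-\beta .
\end{gather*}
The following variant of Step 3 gives both matrices rank two. For any $\tau>0$ set
\begin{gather*}
\eta=\frac{k_2(\tau+k_3)}{\beta k_3},\qquad U^{-1}=I+e_z(0,\tau,\eta),\\
S={\rm diag}\Big(1,\ \frac{\tau+k_1}{\tau},\ \frac{\tau+k_1}{\tau+k_3}\Big).
\end{gather*}
Take $P=S-I$ and $Q=(I-U)S$. Then Eq.~(\ref{eq:PQ}) holds and $T=US$. Since $(A-H)T=AS-QA$, Eq.~(\ref{eq:U}) reduces to
\[
(0,\tau,\eta)(SAS^{-1}-A)=k .
\]
This holds because
\[
SAS^{-1}-A=\begin{pmatrix}0&-\frac{\alpha k_1}{\tau+k_1}&0\\[2pt] \frac{k_1}\tau&0&\frac{k_3}\tau\\[2pt] 0&\frac{\beta k_3}{\tau+k_3}&0\end{pmatrix}.
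\]
The couplings are $H=A-U(A-\Gamma)U^{-1}$ and $K=(A-SAS^{-1})U^{-1}$, that is,
\begin{align}
H&=\begin{pmatrix}0&0&0\\0&-\tau&-\eta\\[2pt] \frac{\tau+k_1}{1+\eta}&\frac{\tau(\tau+k_3+\gamma-1-k_2/k_3)}{1+\eta}&\tau+k_3\end{pmatrix},\\
K&=\begin{pmatrix}0&\frac{\alpha k_1}{\tau+k_1}&0\\[2pt] -\frac{k_1}\tau&-k_3&-\frac{k_3(1+\eta)}\tau\\[2pt] 0&-\frac{\beta k_3}{\tau+k_3}&0\end{pmatrix}.
\end{align}
Each has rank two. Since $Q$ and $U$ alter only the third coordinate, the change of variables preserves {\em both} voltages of every outer circuit. Once synchronized, the outer circuits therefore trace the $(V_1,V_2)$ portrait of an isolated circuit. The relay has an exactly free $V_1$, and $\epsilon=O(1/\tau)$ in Eq.~(\ref{eq:close}).

The general bound on $\sigma$ is conservative. For the components of Appendix~\ref{app:chua}, global exponential synchronization already holds with
\[
k=(49+4500/\alpha,\ 951-\beta,\ 49-\gamma).
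\]
To see this, note that $u_1-u_2$ obeys a linear equation with matrix $A-\Gamma-\zeta(t)bc$, where $\zeta(t)\in[-4,96]$. For constant $\zeta$ its characteristic polynomial is
\[
p_\zeta(s)=(s+\zeta)(s^2+50s+1000)-\alpha s+4500 .
\]
By the circle criterion \cite{khalil}, there is a strict quadratic Lyapunov function, common to all such $\zeta(t)$, provided that $p_{-4}$ is Hurwitz and ${\rm Re}[p_{96}(i\omega)/p_{-4}(i\omega)]>0$ for all $\omega$, including infinity.

The polynomial $p_{-4}=s^3+46s^2+(800-\alpha)s+500$ is Hurwitz, since $46(800-\alpha)>500$. The ratio tends to one at infinity. With $\Omega=\omega^2$ and $\alpha<11$,
\begin{align*}
{\rm Re}\,[p_{96}\overline{p_{-4}}]&=\Omega^3+(116+2\alpha)\Omega^2+5.025\times10^7\\
&\quad-(56000+6600\alpha-\alpha^2)\Omega\\
&>\Omega^3-1.3\times10^5\,\Omega+5\times10^7 .
\end{align*}
The negative term is smaller than the constant for $\Omega\le380$, and smaller than $\Omega^3$ for $\Omega\ge380$. The criterion is thus satisfied on all five segments of the diode. With $\tau=50$, no entry of $H$ or $K$ exceeds $125$ in modulus.

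\end{document}
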